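# Open Virasoro constraints in all genera and Lax operators for Dubrovin–Zhang hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev and Buryak conjectured that a homogeneous solution $F^o$ of the open WDVV equations extends canonically to all genera so that open Virasoro constraints hold. We prove this wherever $F^o_{ss}\neq0$, by an explicit formula. Over a semisimple Frobenius manifold the solution is unique among functions of finitely many jets. The same construction gives a scalar Lax representation for the Dubrovin–Zhang hierarchy of every cohomological field theory. It also shows that the constant $3/4$ in the conjecture must in general be changed if the open dilaton equation is to hold. Finally, in the semisimple case, the resulting potential is regular across $F^o_{ss}=0$ in all genera if and only if a Cardy-type condition holds.

## 1. Introduction

Let $F(t)$ be the potential of a Frobenius manifold $M$, and let $F^o(t,s)$ solve the open WDVV equations on $M\times U$. These equations govern counts of discs. The basic question is what governs higher genus.

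### Previous results

- Basalaev and Buryak [BB] constructed a genus 0 descendant potential $\mathcal F^o_0$ and operators $\mathcal L_m$, and proved the genus 0 constraints. They conjectured [BB, §5] that, possibly under extra assumptions, there are canonical $\mathcal F^o_g$ satisfying the constraints in all genera. This was known for the theory of a point [PST, BT].
- Alexandrov, Basalaev and Buryak [ABB] constructed all-genus open potentials in the semisimple case. They proved the string and dilaton equations and the topological recursion relations (TRR) in genus $\le1$. Their main theorems do not include Virasoro constraints.
- Brauer and Buryak [BrB, Expectation 4.1] predicted that the open partition function solves linear evolution equations with differential polynomial coefficients. This could give a Lax description of the Dubrovin–Zhang (DZ) hierarchy. They proved it up to genus 1. A different approach to Lax descriptions is [CLPS].

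### Results

The closed sector is a cohomological field theory (CohFT) with flat unit and even state space. We write
$$\mathcal F=\sum_g\varepsilon^{2g-2}\mathcal F_g,\qquad \mathcal F^o=\sum_g\varepsilon^{g-1}\mathcal F^o_g,\qquad \lambda=F^o_s,\qquad x=t^1_0 .$$

The *conformal case* means that $F$, $F^o$ and their calibrations are homogeneous as in [BB], and that the closed Virasoro constraints $L_me^{\mathcal F}=0$ hold. Every semisimple conformal Frobenius manifold carries a canonical CohFT satisfying these constraints [G1, Te].

A function has *finite type* if it depends on only finitely many $x$-derivatives of the genus 0 topological solution. This is the ansatz of [DZ] in the closed theory. Let $\mathcal L^c_m$ be the operator of [BB] with both occurrences of $3/4$ replaced by $c\in\mathbb C$.

**Theorem A.** *In the conformal case, suppose $\lambda_s$ vanishes nowhere. For every $c$, formula (12) defines finite type functions $\mathcal F^o_g$, $g\ge1$, which together with the potential $\mathcal F^o_0$ of [BB] satisfy*
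$$\mathcal L_m^c\,e^{\mathcal F+\mathcal F^o}=0,\qquad m\ge-1 .$$
*If $M$ is generically semisimple, they are the only finite type solution, up to additive constants.*

The case $c=3/4$ is the Basalaev–Buryak conjecture, with $\lambda_s\ne0$ as the extra assumption. Existence does not use semisimplicity.

**Theorem B.** *Take any CohFT and any $F^o$ with $\lambda_s$ nowhere zero; neither semisimplicity nor homogeneity is assumed. The one-dimensional version of (12) defines a potential $\mathcal F^o$, which we call the* wave potential. *It satisfies the open string and dilaton equations and the genus 1 open TRR. There are operators $\mathsf L$ and $\mathsf A_{\alpha,k}$, series in $\varepsilon\partial_x$ whose coefficients are differential polynomials in the DZ variables $w$, such that*
$$\varepsilon\partial_{t^\alpha_k}e^{\mathcal F^o}=\mathsf A_{\alpha,k}e^{\mathcal F^o},\qquad \varepsilon\partial_{s_k}e^{\mathcal F^o}=\frac{\mathsf L^{k+1}}{(k+1)!}e^{\mathcal F^o},\qquad \varepsilon\partial_{t^\alpha_k}\mathsf L=[\mathsf A_{\alpha,k},\mathsf L].$$
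*The symbol of $\mathsf L$ is $\lambda(w,p)+O(\varepsilon)$. For every CohFT one can choose $F^o$, near any point, so that these Lax equations are equivalent to the DZ hierarchy.*

**Theorem C.** *In the setting of Theorem A, let $E$ be the Euler field and $\nabla$ the gradient in $t$. The function*
$$h=\frac{\big(\nabla\lambda,(\lambda-E\circ)\nabla\lambda\big)}{2\lambda_s^2}$$
*is constant. The wave potential is the potential of Theorem A with $c=1-h$. For every other $c$, the potential of Theorem A violates both the open dilaton equation and the genus 1 open TRR.*

For $r$-spin theory $1-h=(r+1)/2r$, which equals $3/4$ only for $r=2$.

Geometric theories are often centred at points where $\lambda_s=0$. The last theorem treats such points.

**Theorem D.** *In the analytic conformal case, suppose $M$ is generically semisimple and $\mathcal D=\{\lambda_s=0\}$ contains no fibre $\{t\}\times U$. For the wave potential, the following are equivalent:*

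1. *$(\nabla\lambda,\nabla\lambda)=\lambda_{ss}$ on $\mathcal D$;*
2. *$\mathcal F^o_1$ extends holomorphically across $\mathcal D$;*
3. *all $\mathcal F^o_g$ extend holomorphically across $\mathcal D$.*

*In that case the symbols of $\mathsf L$ and $\mathsf A_{\alpha,k}$ are holomorphic on all of $M\times U$, at each order in $\varepsilon$.*

We call condition 1 the *Cardy condition*. We construct no moduli spaces, so the geometric construction requested in [BrB] remains open.

### Method

Using $\lambda$ in place of $s$ as a coordinate makes the open WDVV equations linear. They become the equations for periods of $M$. We apply the corresponding vertex operator to $e^{\mathcal F}$ and take a Laplace transform in $\lambda$. For general $c$, the Laplace transform is replaced by a formal $\beta$-ensemble.

Vertex operators built from periods, and their phase factors, are due to Givental [G2]; see also [BM]. The role of $F^o_s$ as a superpotential appears in [Al, BB2, Alm]. For the point, the Laplace relation between the open potential and the KdV wave function is known [Bu, AMR].

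## 2. Setting

Here $M$ and $U$ are polydiscs or formal neighbourhoods of a point. Let $V=\mathbb C^N$, with pairing $(\,,)$, unit $\mathbf 1=e_1$ and $C_\alpha=e_\alpha\circ$. Put $\tilde V=V\oplus\mathbb C\partial_s$; a superscript $o$ denotes the last component. Subscripts on $F^o$ and $\lambda$ denote derivatives in the coordinates $(t,s)$. For a series in $z$, $[\,\cdot\,]_k$ is the coefficient of $z^k$, $\operatorname{Res}=[\,\cdot\,]_{-1}$, and $[\,\cdot\,]_+$ is the non-negative part.

Extend $\circ$ to $\tilde V$ by $(X\circ Y)^o=XYF^o$. The open WDVV equations and their unit condition say that this product is associative with unit $\mathbf 1$. In particular
$$c^\gamma_{\alpha\beta}\lambda_\gamma+F^o_{\alpha\beta}\lambda_s=\lambda_\alpha\lambda_\beta, \tag{1}$$
which says that $d\lambda:\tilde V\to\mathbb C$ is multiplicative.

The calibrations of [BB] form a matrix $\tilde S=\sum_{k\ge0}\tilde S_kz^{-k}$ with $\tilde S_0=1$, $\tilde S_1\mathbf 1=(t,s)$ and
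$$\tilde S=\begin{pmatrix}S&0\\ \sigma&e^{\lambda/z}\end{pmatrix},\qquad X\tilde S=z^{-1}X\circ\tilde S,\qquad S^*(-z)S(z)=1. \tag{2}$$
We normalize the linear terms of $F^o$ so that $dF^o$ is the last row of $\tilde S_1$. In the conformal case, homogeneity forces the corner entry to be $e^{\lambda/z}$. Otherwise we choose it so.

### Phase space

Put $\mathbf q=\sum t_kz^k-z\mathbf 1$, $\mathbf s=\sum s_kz^k$ and $\tilde{\mathbf q}=(\mathbf q,\mathbf s)$. Let $\mathcal R=\mathcal O(M\times U)[[t_{\ge1},s_{\ge1}]]$. Identities can be checked in its completion $(\hat{\mathcal R},\mathfrak m)$ at a point $(t_*,s_*)$. Write $\lambda_*=\lambda(t_*,s_*)$.

The topological solution $\tilde v=(v,\varphi)$ is the unique solution of $[\tilde S_{\tilde v}\tilde{\mathbf q}]_0=0$. Put
$$Q=[\tilde S_{\tilde v}\tilde{\mathbf q}]_+=\sum_{k\ge1}Q_kz^k=(\bar Q,Q^o),\qquad \Lambda=\lambda(\tilde v).$$
The potential of [BB] is $\mathcal F^o_0=\operatorname{Res}(\sigma\mathbf q+e^{\lambda/z}\mathbf s)|_{\tilde v}$. The functions $\tilde v,Q_1,Q_2,\dots$ are coordinates, and the small phase space is $Q=-z\mathbf 1$. For any derivation $X$,
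$$XQ=[\tilde S\,X\tilde{\mathbf q}]_++z^{-1}(X\tilde v)\circ Q. \tag{3}$$
Taking $X=\partial_x$ gives $Q_1=-\tilde v_x^{-1}$ and $Q_{k+1}=\tilde v_x^{-1}\circ\partial_xQ_k$. So finite type means dependence on $\tilde v$ and finitely many $Q_k$.

### The closed potential

Let $\bar{\mathcal F}_t=\sum\varepsilon^{2g-2}\bar{\mathcal F}_{t,g}$ be the ancestor potential of the CohFT shifted to $t$, including the genus 1 constant term. We assume it is holomorphic in $t$, which is no restriction in the formal case. By dimension, each $\bar{\mathcal F}_{t,g}$ has finitely many monomials of each degree in $\bar{\mathbf q}+z\mathbf 1$. Hence its argument $\bar{\mathbf q}$ can be shifted by any element of $\varepsilon V[[z]]$.

We use the ancestor–descendant relation [G1, §5]:
$$\mathcal F=\tfrac1{2\varepsilon^2}W_t(\mathbf q)+\bar{\mathcal F}_t(\bar{\mathbf q}),\qquad \bar{\mathbf q}=[S_t\mathbf q]_+,\qquad \partial_\alpha W_t=(\bar q_0,C_\alpha\bar q_0). \tag{4}$$
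Here $W_t$ is a quadratic form, and $\mathcal F$ does not depend on $t$. Put
$$\{f,g\}=\operatorname{Res}\,(f(-z),g(z)),\qquad \phi=\varepsilon^{-1}\mathbf q+\varepsilon\sum_k(-z)^{-k-1}\nabla_{t_k}.$$
Then $e^{-W_t/2\varepsilon^2}(S_t\phi)e^{W_t/2\varepsilon^2}=\bar\phi$, the same field in the variables $\bar{\mathbf q}$.

### Virasoro operators

In the conformal case, let $\tilde\mu=\operatorname{diag}(\mu,\frac12)$ and $\tilde R_n$ be as in [BB]. Thus $\mu$ is skew, $[\tilde\mu,\tilde R_n]=n\tilde R_n$ and $\tilde R_n\partial_s=0$. Set
$$\tilde\ell_0=z\partial_z+\tilde\mu+\tfrac12+\sum_n\tilde R_nz^{-n},\qquad \tilde\ell_m=z^{-1}(z\tilde\ell_0)^{m+1}.$$
Their $V$-blocks $\ell_m$ are skew for $\{\,,\}$. The recursion defining the matrices $P_m$ of [BB] gives
$$\tilde\ell_m(z^de_\alpha)=\sum_k[P_m(\tilde\mu+d+1,\tilde R)]_{m+d-k}\,e_\alpha z^k,$$
where the bracket is the graded component used in [BB]. Therefore $L_m=\frac12{:}\{\phi,\ell_m\phi\}{:}+\text{const}$, and
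$$\mathcal L^c_m=L_m+\sum_{k\ge-1}\big[\tilde\ell_m(\varepsilon\phi,\mathbf s)\big]^o_k\,\partial_{s_k}+c\,\varepsilon\,(m+1)!\,\partial_{s_{m-1}}, \tag{5}$$
with the conventions $\partial_{s_{-1}}=\varepsilon^{-1}$ and $\partial_{s_{-2}}=0$.

Let $\tilde E$ be the Euler field of $M\times U$, so $\tilde E\lambda=\lambda$. Put $\tilde{\mathcal U}=\tilde E\circ$. Homogeneity of the calibration says
$$\tilde S\tilde\ell_m=z^{-1}\tilde K^{m+1}\tilde S,\qquad \tilde K=z^2\partial_z+z(\tilde\mu+\tfrac12)+\tilde{\mathcal U}. \tag{6}$$
We write $K$ and $\mathcal U$ for the $V$-blocks.

## 3. Linearizing the open WDVV equations

Until Section 9 we assume $\lambda_s\ne0$. The symbols $\partial_\alpha$ and $\partial_\lambda$ (also written as a dot) refer to the coordinates $(t,\lambda)$. Put
$$I=\nabla F^o,\qquad J=\dot I=\nabla\lambda/\lambda_s .$$
Since $(\partial_\alpha I,e_\beta)=F^o_{\alpha\beta}-\lambda_\alpha\lambda_\beta/\lambda_s$, equations (1) and (2) become
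$$\partial_\alpha I=-C_\alpha J,\qquad \partial_\alpha J=-C_\alpha\dot J,\qquad d\sigma=z^{-1}\big((dI,S\,\cdot\,)+\sigma\,d\lambda\big). \tag{7}$$

In the conformal case put $\nu=\tilde EI=(\lambda-\mathcal U)J$. The last row of $\tilde{\mathcal U}$ is $(\nu,\lambda)$. Homogeneity of $F^o$ gives $\nu=(\frac12-\mu)I+\text{const}$. Hence
$$\dot\nu=(\tfrac12-\mu)J,\qquad \partial_\alpha\nu=-(\tfrac12-\mu)C_\alpha J,\qquad (\lambda-\mathcal U)\dot J=-(\tfrac12+\mu)J. \tag{8}$$

Below, $a$ and $b$ denote two values of $\lambda$.

**Lemma 1.** *In the conformal case $h=\frac12(J,\nu)$ is constant. Near $a=b$ there is a symmetric function $\omega(t;a,b)$, unique up to a constant, with*
$$\partial_\alpha\omega=\tfrac12\big(J(a),C_\alpha J(b)\big),\qquad \partial_a\omega=\frac{\big(J(a),\nu(b)-\nu(a)\big)}{2(a-b)}. \tag{9}$$
*It satisfies*
$$(\partial_a+\partial_b)\omega=-\tfrac12\big(J(a),J(b)\big),\qquad (a\partial_a+b\partial_b)\omega=-\tfrac12\big(J(a),\mathcal UJ(b)\big)-h. \tag{10}$$

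*Proof.* By (8), $(\dot J,\nu)=-\frac12(J,J)=-(J,\dot\nu)$, so $\dot h=0$. By (7) and (8),
$$\partial_\alpha\big(J(a),\nu(b)\big)=(a-b)\big(\dot J(a),C_\alpha J(b)\big).$$
At $a=b$ this gives $\partial_\alpha h=0$. It also shows that the two equations (9) are compatible. Next, the expression
$$\partial_\beta\big(J(a),C_\alpha J(b)\big)=\big(J(a),(\partial_\beta C_\alpha)J(b)\big)-(\partial_a+\partial_b)\big(J(a),C_\alpha C_\beta J(b)\big)$$
is symmetric in $\alpha,\beta$. The $b$-derivative of the second expression in (9) is
$$-\frac{(J(a),\mu J(b))}{2(a-b)}+\frac{\big(J(a),(\frac{a+b}2-\mathcal U)J(b)\big)-2h}{2(a-b)^2},$$
which is symmetric in $a,b$. So $\omega$ exists. Finally, (10) follows from (9) and $(J,\nu)=2h$. ∎

Without homogeneity we need $\omega$ only on the diagonal. There we define it by $d\omega=\frac12(J,C_\alpha J)dt^\alpha-\frac12(J,J)d\lambda$. This form is closed by (7).

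## 4. A formal integral

Let $\rho$ be a formal distribution of mass 1 at $\lambda_*$. This means that the moments $\rho_k=\rho((\lambda-\lambda_*)^k)$, $k\ge1$, are independent variables, and $\rho_0=1$. Give $\rho_k$ weight $k$.

For a polynomial $\xi$, let $\mathsf v_\xi$ be the derivation with $\mathsf v_\xi\rho(g)=\rho(\xi g')$. Put
$$\mathsf d_\xi=\mathsf v_\xi+h\,\rho^{\otimes2}\!\Big(\frac{\xi(a)-\xi(b)}{a-b}\Big)+c\,\rho(\xi').$$
The two added terms are cocycles: the variation of $\log(a-b)$, and the divergence. So $\xi\partial_\lambda\mapsto\mathsf d_\xi$ is a representation of the Lie algebra $\mathfrak g$ of polynomial vector fields. It is unchanged by affine changes of $\lambda$.

**Lemma 2.** *There is a unique linear functional $\mathbb E$ on $\mathbb C[\rho_1,\rho_2,\dots]$ with $\mathbb E1=1$ that vanishes on the images of all operators*
$$D_m=\mathsf d_{(\lambda-\lambda_*)^{m+1}}-\rho_{m+2},\qquad m\ge-1.$$
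*It vanishes in odd weight.*

*Proof.* The $D_m$ are the conjugates of the $\mathsf d$'s by $e^{\rho_2/2}$, so they represent $\mathfrak g$. The polynomial $D_{m_1}\cdots D_{m_n}1$ equals $\pm\rho_{m_1+2}\cdots\rho_{m_n+2}$ plus terms of lower weight and the same parity. By the Poincaré–Birkhoff–Witt theorem, the polynomial ring is the free $U(\mathfrak g)$-module on $1$. Take $\mathbb E$ to be the counit. ∎

The equations $\mathbb E\circ D_m=0$ are the loop equations of a Gaussian $\beta$-ensemble.

Let $\Theta\in\hat{\mathcal R}[[\lambda-\lambda_*]]$ have a critical point $\lambda_c\in\lambda_*+\mathfrak m$ with $H=-\Theta''(\lambda_c)$ invertible. Let $G\in\hat{\mathcal R}[[\rho_1,\rho_2,\dots]]((\varepsilon))$. Re-centre the moments at $\lambda_c$ and define
$$\int e^{\rho(\Theta)/\varepsilon}G=e^{\Theta(\lambda_c)/\varepsilon}H^{-\frac{h+c}2}\;\mathbb E\Big[G\exp\Big(\sum_{k\ge3}\frac{\Theta^{(k)}(\lambda_c)}{\varepsilon\,k!}\rho_k\Big)\Big|_{\rho_k\mapsto(\varepsilon/H)^{k/2}\rho_k}\Big].$$
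Inside $\mathbb E$, each power of $\varepsilon$ has a coefficient polynomial in the moments. Half-integer powers drop out by Lemma 2.

**Lemma 3.**

1. *$\int\circ\,\mathsf d_\xi=0$.*
2. *$\int$ is $\hat{\mathcal R}$-linear and commutes with all $\partial_{t^\alpha_k}$ and $\partial_{s_k}$.*
3. *If $h+c=1$, then $\int$ is the usual formal Laplace integral in $\lambda$ of the integrand evaluated at $\rho=\delta_\lambda$.*

*Proof.* Part 1 is Lemma 2 in the affine coordinate $(\lambda-\lambda_c)\sqrt{H/\varepsilon}$.

For part 2, let $\partial$ be one of the derivatives. Let $\partial'$ be the same derivative with the moments of this affine coordinate held fixed. Then $\partial=\partial'+\mathsf v_\xi$ with $\xi=-\partial\lambda_c+\frac{\partial H}{2H}(\lambda-\lambda_c)$. Since $\xi$ is linear, part 1 gives $\int\circ\,\mathsf v_\xi=-(h+c)\frac{\partial H}{2H}\int$. This is exactly the contribution from differentiating $H^{-(h+c)/2}$.

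For part 3, setting $\rho=\delta_\lambda$ turns $\mathsf d_\xi$ into $\partial_\lambda\circ\xi$. So the ordinary Gaussian expectation has the properties that characterize $\mathbb E$. ∎

## 5. The construction

Put $f_+=-\sum_{k\ge0}(-z)^k\partial_\lambda^kJ$, and define
$$\Xi=\varepsilon^{-1}\rho(\operatorname{Res}\sigma\mathbf q)+\rho^{\otimes2}(\omega)+\bar{\mathcal F}_t\big(\bar{\mathbf q}+\varepsilon\rho(f_+)\big)-\bar{\mathcal F}_t(\bar{\mathbf q}). \tag{11}$$

**Lemma 4.** *$\Xi$ does not depend on $t$.*

*Proof.* If $g(t)\in V[[z]]$ satisfies $\partial_\alpha g_k=C_\alpha g_{k+1}$, then (4) gives
$$\frac{d}{dt^\alpha}\bar{\mathcal F}_t(g)=-\frac{(g_0,C_\alpha g_0)}{2\varepsilon^2}.$$
Both $\bar{\mathbf q}$ and $f_+$ satisfy this condition, by (2) and (7). So the last two terms of (11) have total derivative
$$\varepsilon^{-1}\big(\rho(J),C_\alpha\bar q_0\big)-\tfrac12\big(\rho(J),C_\alpha\rho(J)\big).$$
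By (7) and (9), the first two terms have the opposite derivative. ∎

**Definition.** With $\theta(\lambda)=\sum_ks_k\lambda^{k+1}/(k+1)!$, set
$$e^{\mathcal F^o}=\int e^{\rho(\theta)/\varepsilon+\Xi}. \tag{12}$$
The *wave potential* is defined by (12) with $\rho=\delta_\lambda$ and the ordinary Laplace integral. It needs no homogeneity. The formulas below apply to it with $h+c$ replaced by $1$.

To check that (12) makes sense, take $t=v$ in (11). Then $\bar{\mathbf q}=\bar Q$ has no constant term. By dimension, the first and second derivatives of $\bar{\mathcal F}_{v,0}$ vanish at $\bar Q$. Also by dimension, the $n$-th derivatives of $\bar{\mathcal F}_{v,g}$ at $\bar Q$ involve finitely many $\bar Q_k$, and only finitely many are nonzero.

So the phase is $\Theta=\theta_{-1}$, where $\theta_k(\lambda)=[\sigma(v,\lambda)\mathbf q+e^{\lambda/z}\mathbf s]_k$. By (7),
$$\theta_k'=(J,\bar Q_{k+1})+\theta_{k+1},\qquad \theta_k(\Lambda)=Q^o_k\quad(k\ge0),$$
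with $Q_0=0$. Hence the critical point is $\Lambda$, and the critical value is the potential $\mathcal F^o_0$ of [BB]. For $k\ge2$, $\Theta^{(k)}(\Lambda)$ is linear in $Q_1,\dots,Q_{k-1}$. In particular
$$H=-\frac{d\lambda(Q_1)}{\lambda_s}=\frac1{\lambda_s\Lambda_x}.$$
Thus
$$\mathcal F^o_1=\tfrac{h+c}2\log(\lambda_s\Lambda_x)+\omega(v;\Lambda,\Lambda), \tag{13}$$
and $\sum_{g\ge2}\varepsilon^{g-1}\mathcal F^o_g=\log\mathbb E\big[e^{\Gamma}|_{\rho_k\mapsto(\varepsilon/H)^{k/2}\rho_k}\big]$, where
$$\Gamma=\sum_{k\ge3}\frac{\Theta^{(k)}(\Lambda)}{\varepsilon\,k!}\rho_k+\rho^{\otimes2}(\omega)-\omega(v;\Lambda,\Lambda)+\sum_{\substack{n\ge1\\2g-2+n>0}}\frac{\varepsilon^{2g-2+n}}{n!}\,\partial^n_{\rho(f_+)}\bar{\mathcal F}_{v,g}(\bar Q). \tag{14}$$
These formulas do not involve the base point. They show that each $\mathcal F^o_g$, $g\ge1$, lies in $\mathcal R$ and has finite type.

## 6. Proof of the Virasoro constraints

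Fix $t=t_*$ in (11), and let $\xi(\lambda)=\lambda^{m+1}$. Put
$$\Psi=e^{\Xi+\mathcal F},\qquad b_m(\lambda)=\operatorname{Res}e^{\lambda/z}[\tilde\ell_m(\phi,0)]^o .$$

**Proposition 5.** $\displaystyle \big(L_m+\rho(b_m)\big)\Psi=\Big(\mathsf v_\xi+h\,\rho^{\otimes2}\Big(\frac{\xi(a)-\xi(b)}{a-b}\Big)\Big)\Psi .$

*Proof.* The form $\langle f,g\rangle=\{z^{-1}f,g\}$ is symmetric, and $K$ is self-adjoint for it.

*Step 1: linear identities.* Define $f_-\in z^{-1}V[[z^{-1}]]$ and $\beta_m\in V((z^{-1}))$, depending on $\lambda$, by requiring for all $g$ that
$$\{Sg,f_-\}=\operatorname{Res}\sigma g,\qquad \{Sg,\beta_m\}=\operatorname{Res}e^{\lambda/z}[\tilde\ell_m(g,0)]^o .$$
Put $f=f_-+f_+$ and $\kappa=z\beta_0$. We claim:

- (a) $\dot f=-z^{-1}f$.
- (b) $(K-\lambda)f_+=\nu$ and $(K-\lambda)f_-=\kappa-\nu$.
- (c) $z\beta_m=\dfrac{\xi(K)-\xi(\lambda)}{K-\lambda}\,\kappa$.
- (d) $\langle\zeta(K)\kappa(a),\kappa(b)\rangle=0$ for every polynomial $\zeta$.

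For (a), equation (7) gives $\dot f_-=z^{-1}(J-f_-)$, and by definition $\dot f_+=-z^{-1}(f_++J)$.

In the first identity of (b), the constant term is the definition of $\nu$. The other coefficients follow from the last equation of (8) and its $\lambda$-derivatives. For the second identity, apply (6) with $m=0$ to $(g,0)$ and take the residue of the last component. Since $\operatorname{Res}\circ(z\partial_z+1)=0$, we get
$$\operatorname{Res}\sigma\ell_0g+\{Sg,\beta_0\}=\lambda\operatorname{Res}z^{-1}\sigma g+\operatorname{Res}z^{-1}(\nu,Sg).$$
This says $-Kf_-+\kappa=-\lambda f_-+\nu$.

For (c), use $\tilde\ell_{m+1}=\tilde\ell_0z\tilde\ell_m$ and $\operatorname{Res}e^{\lambda/z}\partial_z(z^2y)=\lambda\operatorname{Res}e^{\lambda/z}y$. They give $z\beta_{m+1}=K^{m+1}\kappa+\lambda z\beta_m$. Also $\beta_{-1}=0$.

For (d), let $V_+$ be the sum of the eigenspaces of $\mu$ with eigenvalues $\frac12,\frac32,\dots$. It is isotropic because $\mu$ is skew. The relation $[\tilde\mu,\tilde R_n]=n\tilde R_n$ shows that $S^{-1}\kappa\in V_+((z^{-1}))$, and that $\ell_0$ preserves this space. This proves (d).

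Put $\bar\ell=z^{-1}\xi(K)$. Together, (a)–(c) give
$$\beta_m=\bar\ell f+\xi(\lambda)\dot f. \tag{15}$$

*Step 2: conjugation.* Conjugate by $e^{W_t/2\varepsilon^2}$, and write $\hat g=\{\bar\phi,g\}$. In this step $f_\pm$ and $\beta$ stand for $\rho(f_\pm)$ and $\rho(\beta_m)$. Then:

- $L_m$ becomes $\bar L=\frac12{:}\{\bar\phi,\bar\ell\bar\phi\}{:}+\text{const}$;
- $\rho(b_m)$ becomes $\hat\beta$;
- $\Psi$ becomes $e^{\rho^{\otimes2}(\omega)}e^{\hat f_-}e^{\hat f_+}e^{\bar{\mathcal F}_t}$.

Since $e^{-\hat g}\bar\phi e^{\hat g}=\bar\phi-g$, we have
$$e^{-\hat f_-}(\bar L+\hat\beta-\mathsf v_\xi)e^{\hat f_-}=\bar L-\mathsf v_\xi+(\beta-\bar\ell f_--\mathsf v_\xi f_-)^\wedge+\{\beta,f_-\}+\tfrac12\{f_-,\bar\ell f_-\},$$
$$e^{\hat f_+}(\bar L-\mathsf v_\xi)e^{-\hat f_+}=\bar L-\mathsf v_\xi+(\bar\ell f_++\mathsf v_\xi f_+)^\wedge+\tfrac12\{f_+,\bar\ell f_+\}.$$
The linear terms agree by (15). The scalar terms differ by $\rho^{\otimes2}(\gamma_\xi)$, where
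$$2\gamma_\xi=\langle z\beta_m(a),f_-(b)\rangle+\langle z\beta_m(b),f_-(a)\rangle-\langle\xi(K)f_-(a),f_-(b)\rangle+\langle\xi(K)f_+(a),f_+(b)\rangle .$$
By the closed constraints, $(\bar L-\mathsf v_\xi)e^{\bar{\mathcal F}_t}=0$. So it remains to prove
$$\gamma_\xi=\big(\xi(a)\partial_a+\xi(b)\partial_b\big)\omega+h\,\frac{\xi(a)-\xi(b)}{a-b}. \tag{16}$$

*Step 3: the scalar term.* Using (c), extend both sides of (16) linearly to all polynomials $\xi(T)$ with coefficients depending on $a,b$.

If $\xi=(T-a)(T-b)\zeta$, the right side vanishes. Abbreviate $\zeta=\zeta(K)$, $\kappa_a=\kappa(a)$, and so on. By (b),
$$2\gamma_\xi=\langle\zeta\kappa_a,\kappa_b-\nu_b\rangle+\langle\zeta\kappa_b,\kappa_a-\nu_a\rangle-\langle\zeta(\kappa_a-\nu_a),\kappa_b-\nu_b\rangle+\langle\zeta\nu_a,\nu_b\rangle=\langle\zeta\kappa_a,\kappa_b\rangle .$$
This vanishes by (d).

So it suffices to check $\xi=1$ and $\xi=T$. For these, the first three terms of $2\gamma_\xi$ vanish by degree in $z$. The last term is $-(J(a),\xi(\mathcal U)J(b))$. Now (16) is (10). ∎

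**Existence in Theorem A.** On $e^{\rho(\theta)/\varepsilon}\Psi$, the operator $\varepsilon\partial_{s_k}$ acts as multiplication by $\rho(\lambda^{k+1})/(k+1)!$, for $k\ge-1$. So the terms added to $L_m$ in (5) act as
$$\rho(b_m)+\varepsilon^{-1}\rho(\xi\theta')+c\,\rho(\xi').$$
By Proposition 5,
$$\mathcal L^c_m\big(e^{\rho(\theta)/\varepsilon}\Psi\big)=\mathsf d_\xi\big(e^{\rho(\theta)/\varepsilon}\Psi\big).$$
Now apply $\int$ and Lemma 3. ∎

For $m=-1$ and $\rho=\delta_\lambda$, the argument uses only (a), the closed string equation and $\frac{d}{d\lambda}\omega(\lambda,\lambda)=-\frac12(J,J)$. So the wave potential satisfies the open string equation without any homogeneity assumption.

## 7. Uniqueness, and the distinguished constant

For $g\ge1$, consider the coefficient of $\varepsilon^{g-1}$ in $e^{-\mathcal F-\mathcal F^o}\mathcal L^c_me^{\mathcal F+\mathcal F^o}$. It equals $X_\xi\mathcal F^o_g$ plus terms involving only derivatives of $\mathcal F$ and of $\mathcal F^o_{g'}$ with $g'<g$. Here $X_\xi$ is the vector field
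$$X_\xi\tilde{\mathbf q}=[\tilde\ell_m(\mathbf f,\mathbf s)]_+,\qquad \mathbf f=\mathbf q+\sum_k(-z)^{-k-1}\nabla_{t_k}\mathcal F_0 .$$
We extend $X_\xi$ linearly in $\xi$.

By (4) at $t=v$, we have $S_v\mathbf f=\bar Q$. So $(\mathbf f,\mathbf s)-\tilde S^{-1}Q$ lies in $z^{-1}\mathcal R[[z^{-1}]]\partial_s$. This space is preserved by $\tilde\ell_m$, because $\tilde\ell_m(z^d\partial_s)=(d+1)\cdots(d+m+1)z^{d+m}\partial_s$. Hence (6) gives $[\tilde SX_\xi\tilde{\mathbf q}]_+=z^{-1}\xi(\tilde K)Q$. Then (3) gives
$$X_\xi\tilde v=-\xi(\tilde{\mathcal U})\mathbf 1,\qquad X_\xi Q=z^{-1}\big(\xi(\tilde K)-\xi(\tilde{\mathcal U})\big)Q. \tag{17}$$
In particular, $X_\xi$ acts on functions of $(\tilde v,Q_1,\dots,Q_n)$, and on functions of $(v,\bar Q_1,\dots,\bar Q_n)$.

**Lemma 6.** *At a point of the small phase space where $\tilde{\mathcal U}$ has distinct eigenvalues, the $X_\xi$ span the tangent space in the variables $(\tilde v,Q_1,\dots,Q_n)$. The same holds for $\mathcal U$ and the variables $(v,\bar Q_1,\dots,\bar Q_n)$.*

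*Proof.* At $Q=-z\mathbf 1$, (17) reads $X_\xi\tilde v+X_\xi Q=-\xi(K')\mathbf 1$, where
$$K'=z^{-1}\tilde Kz=z^2\partial_z+z(\tilde\mu+\tfrac32)+\tilde{\mathcal U}.$$
Let $u_j$ and $\Pi_j$ be the eigenvalues and spectral projections of $\tilde{\mathcal U}$. Write $\Pi_j(\tilde\mu+\frac32)\Pi_j=d_j\Pi_j$. Since $\mu$ is skew, $d_j=\frac32$ for the eigenvalues of $\mathcal U$. For the eigenvalue $\lambda$ we have $d_j=2$. If $\xi$ vanishes at all $u_j$, then for $e\in\tilde V$
$$\xi(K')z^ke=z^{k+1}\sum_j(k+d_j)\,\xi'(u_j)\,\Pi_je+O(z^{k+2}). \tag{18}$$

Let $\chi$ be the characteristic polynomial of $\tilde{\mathcal U}$. The vectors $\Pi_j\mathbf 1$ are the idempotents, so they are nonzero. By (18), as the polynomial $\zeta$ varies, the leading term of $\zeta(K')\chi(K')^k\mathbf 1$ runs through all of $z^k\tilde V$. This proves the claim. The closed case is identical. ∎

**Uniqueness in Theorem A.** The eigenvalues of $\mathcal U$ are canonical coordinates, and $\lambda$ depends on $s$. So $\tilde{\mathcal U}$ has distinct eigenvalues generically.

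Suppose two finite type solutions agree, up to constants, in genus below $g$. Their difference in genus $g$ is killed by all $X_\xi$. By Lemma 6, the matrix of components of the $X_\xi$ has a nonzero maximal minor. Since $\mathcal R$ is a domain, the difference is constant. ∎

**Proof of Theorem C.** Constancy of $h$ is Lemma 1. The identification for $c=1-h$ is Lemma 3(3).

The dilaton field $\mathsf D$, defined by $\mathsf D\tilde{\mathbf q}=\tilde{\mathbf q}$, fixes $\tilde v$ and scales $Q$. Both $\varepsilon/H$ and $\Gamma$ are invariant under simultaneous scaling of $Q$ and $\varepsilon$; for the last sum in (14) this is the closed dilaton equation. With (13), this gives
$$(\mathsf D+\varepsilon\partial_\varepsilon)\mathcal F^o=-\tfrac{h+c}2. \tag{19}$$
The open dilaton equation requires $-\frac12$ on the right.

Next, write $t^{N+1}_k=s_k$ and $T=\partial_{t^\alpha_{k+1}}-\tilde S_{k+1}(\tilde v)^\gamma_\alpha\,\partial_{t_0^\gamma}$, with indices up to $N+1$. The genus 1 open TRR reads $T\mathcal F^o_1=\frac12\partial_{t^\alpha_k}\Lambda$. By (3), $\partial_{t^\alpha_k}\tilde v=\tilde v_x\circ\tilde S_ke_\alpha$. Hence $T\tilde v=0$ and, as in [BrB],
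$$T\Lambda_x=[T,\partial_x]\Lambda=d\lambda(\tilde v_x\circ\tilde v_x\circ\tilde S_ke_\alpha)=\Lambda_x\,\partial_{t^\alpha_k}\Lambda .$$
So (13) gives $T\mathcal F^o_1=\frac{h+c}2\partial_{t^\alpha_k}\Lambda$.

Thus each of the two equations holds exactly when $h+c=1$. The same computations prove both equations for every wave potential. ∎

## 8. Proof of Theorem B

It remains to construct the operators. Let $w=\varepsilon^2\nabla_{t_0}\partial_x\mathcal F=v+O(\varepsilon^2)$. Let $\mathcal P$ be the ring of series $\sum_k\varepsilon^kP_k$, where $P_k$ is a polynomial in $w_x,w_{xx},\dots$ of differential degree $k$ with coefficients in $\mathbb C[[w-t_*]]$. We use the following known result.

**Polynomiality theorem.** *For every CohFT with flat unit, all $\varepsilon^2\partial_{t^\alpha_k}\partial_{t^\beta_l}\mathcal F$ lie in $\mathcal P$.*

This was proved in [BPS] in the semisimple case, and in [BS, BLS, BSS] in general. It is stated there for ancestors, and (4) transfers it to descendants. It implies that each $\varepsilon\partial_{t^\alpha_k}$ preserves $\mathcal P$. Hence, for $n\ge2$, every $n$-th derivative of $\varepsilon^n\bar{\mathcal F}_{t_*}$ lies in $\mathcal P$.

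The ring $\mathcal P$ is closed under $(\mathfrak m,\varepsilon)$-adically convergent sums. Indeed, $\varepsilon,\,w-t_*,\,w_x-\mathbf 1,\,w_{xx},\dots$ have linearly independent linear parts, so orders of vanishing can be computed in these variables. For fixed $k$, the $P_k$ lie in a finite free $\mathbb C[[w-t_*]]$-module. So if a sequence in $\mathcal P$ tends to zero, so do its coefficients.

Take $\rho=\delta_\lambda$ and $t=t_*$, and Taylor expand (11). At each order in $\varepsilon$, the sum over descendant indices converges $\mathfrak m$-adically, because $\bar{\mathcal F}_{t_*,g}$ has finitely many monomials of each degree. Therefore
$$\varepsilon\partial_{t^\alpha_k}\Xi\in\mathcal P[[\lambda-\lambda_*]].$$
Taking $t=v$ instead shows that $\varepsilon\partial_x\Xi=s(w,\lambda)+O(\varepsilon)$, where $s(t,\lambda)$ is the inverse function of $\lambda(t,s)$.

Consider the map
$$\mathcal P[[\varepsilon\partial_x-s_*]]\longrightarrow\mathcal P[[\lambda-\lambda_*]],\qquad \mathsf B\longmapsto e^{-\Xi}\,\mathsf Be^{\Xi}. \tag{20}$$
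To see that it is well defined, give $\mathfrak m$ and $\lambda-\lambda_*$ weight 1, and $\varepsilon$ weight 2. Then $\varepsilon\partial_x+\varepsilon\Xi_x-s_*$ raises weight.

On the associated graded for the $\varepsilon$-filtration, (20) substitutes $p=s(w,\lambda)$ into the symbol $\mathsf B(p)$. This substitution is invertible, so (20) is bijective. Define $\mathsf L$ and $\mathsf A_{\alpha,k}$ by
$$\mathsf Le^\Xi=\lambda e^\Xi,\qquad \mathsf A_{\alpha,k}e^\Xi=\varepsilon\partial_{t^\alpha_k}e^\Xi .$$
The symbol of $\mathsf L$ is $\lambda(w,p)+O(\varepsilon)$. Differentiating the first equation and using injectivity of (20) gives the Lax equations.

These operators do not depend on $\lambda$. They commute with $\int$, by Lemma 3 and because $\int$ respects the weight filtration. Since $\varepsilon\partial_{s_k}$ multiplies the integrand of (12) by $\lambda^{k+1}/(k+1)!$, the linear equations for $e^{\mathcal F^o}$ follow.

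**Holomorphy of the symbols.** For any symbol $\mathsf B=\sum\varepsilon^k\mathsf B_k$,
$$e^{-\mathcal F^o}\mathsf Be^{\mathcal F^o}=\exp\Big(\sum_{j\ge2}\frac{\varepsilon^j\partial_x^j\mathcal F^o}{j!}\partial_p^j\Big)\mathsf B(p)\Big|_{p=\varepsilon\partial_x\mathcal F^o}, \tag{21}$$
and $\varepsilon\partial_x\mathcal F^o=\varphi+O(\varepsilon)$. For $\mathsf B=\mathsf L$ or $\mathsf A_{\alpha,k}$, the left side is a derivative of $\varepsilon\mathcal F^o$. By induction on $k$, (21) expresses $\mathsf B_k(v,v_x,\dots;\varphi)$ as a finite type element of $\mathcal R$. So the coefficients of the symbols are holomorphic on any polydisc where all the $\mathcal F^o_g$ are.

**Equivalence with the hierarchy.** Suppose the $N$ functions $\lambda_\alpha(t_*,\cdot)$ are linearly independent. Then an evolutionary vector field that kills $\mathsf L$ is zero, as one sees from its lowest order in $\varepsilon$. So the Lax equations determine the flows.

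To construct such an $F^o$, take $g\in V[z]$ and put
$$I=-\operatorname{Res}S_te^{-\lambda/z}g,\qquad J=\dot I,\qquad s=(\mathbf 1,I).$$
Then $\partial_\alpha I=-C_\alpha J$, and $J(t_*,\lambda)$ can be any polynomial in $\lambda$. Choose $(J(t_*,\lambda),e_\alpha)=\lambda^{\alpha-1}$.

Near $t_*$, the functions $(t,s)$ are coordinates. The form $(I,dt)+\lambda\,ds$ is closed; let $F^o$ be a primitive. It satisfies $\partial F^o/\partial t^1=s$ and (1). By (1), the bijection $(\mathrm{pr},d\lambda):\tilde V\to V\oplus\mathbb C$ is multiplicative, so the extended product is associative. Finally, $\lambda_\alpha(t_*,\cdot)=\lambda^{\alpha-1}$, and these functions are independent. ∎

## 9. Proof of Theorem D

Off $\mathcal D$, formulas (13) and (14) define single-valued $d\mathcal F^o_1$ and $\mathcal F^o_g$, $g\ge2$. We have $\mathcal F^o_1=\frac12\log\Lambda_x+G(\tilde v)$, where $G=\frac12\log\lambda_s+\omega(t;\lambda,\lambda)$. By (10),
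$$G_s=\frac{\lambda_{ss}-(\nabla\lambda,\nabla\lambda)}{2\lambda_s}. \tag{22}$$
So condition 2 implies condition 1, and condition 3 trivially implies condition 2. The claim about symbols follows from condition 3 and (21). We now assume condition 1 and prove condition 3.

### Local structure of $\mathcal D$

The part of $\mathcal D$ over which $\mathcal U$ has a repeated eigenvalue has codimension at least 2. By Hartogs' theorem we may work near a point $(t_*,s_*)\in\mathcal D$ where the eigenvalues $u_j$ of $\mathcal U$ are distinct.

By (8), $J$ solves a linear differential equation in $\lambda$ with simple poles at the $u_j$. Each residue has rank one and trace $-\frac12$, so the local exponents are $0$ and $-\frac12$.

If $\lambda(t_*,\cdot)$ has ramification index $d\ge2$ at $s_*$, then $(\mathbf 1,J)=1/\lambda_s$ has order $\frac1d-1$ in $\lambda-\lambda_*$. Hence $d=2$, and $\lambda_*=u_i$ for some $i$. So locally $\lambda=u_i$ on $\mathcal D$. We can replace $s$ by the coordinate $y=\sqrt{2(\lambda-u_i)}$, and then $\mathcal D=\{y=0\}$.

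Let $\pi_i$ be the corresponding idempotent, and put $\Delta=1/(\pi_i,\pi_i)$. On $\mathcal D$ we have $\nabla\lambda=\nabla u_i=\Delta\pi_i$ and $\lambda_{ss}=y_s^2$. So the Cardy condition gives
$$J=e/y+O(1),\qquad e=\sqrt\Delta\,\pi_i. \tag{23}$$

By (22), $G_s$ is holomorphic. Integrating in $s$ shows that $G$ is holomorphic, so $\mathcal F^o_1$ is regular. By (14), each $\mathcal F^o_g$ with $g\ge2$ has at worst a pole of finite order in $y(\tilde v)$.

### A bound on the pole

**Lemma 7.** *Let $g\ge2$. On the small phase space over $t_*$, we have $y^{3g-3}\mathcal F^o_g\to0$ as $y\to0$.*

*Proof.* At $Q=-z\mathbf 1$ we have $H=(\mathbf 1,J)$ and $\Theta^{(k)}(\Lambda)=-\partial_\lambda^{k-2}(\mathbf 1,J)$, where $\partial_\lambda=y^{-1}\partial_y$. Rescale $y\mapsto\tau y$ and $\varepsilon\mapsto\tau^3\varepsilon$, and let $\tau\to0$. The factor $(\varepsilon/H)^{k/2}$ has order $\tau^{2k}$. Each part of (14) then has a limit:

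- The terms with $\Theta^{(k)}$ retain only $(\mathbf 1,e)/y=\Delta^{-1/2}/y$.
- By (8) and (9), the terms with $\omega$ retain only the leading term in (23). It enters through $(e,(\frac12-\mu)e)=\frac12$.
- A correlator of genus $g'$ with $\psi_1^{k_1}\cdots\psi_n^{k_n}$ contributes $O(\tau^{2(3g'-3+n-\sum k_j)})$. So only the degree 0 part of the CohFT survives. Its value on $e^{\otimes n}$ is $\Delta^{g'-1+n/2}$.

So the limit is the same expression for the point theory $F=t^3/6$, $F^o=ts+s^3/6$ at $t=0$, with $\varepsilon$ replaced by $\sqrt\Delta\,\varepsilon$.

For the point theory, with all $t_k=0$ and $\lambda=y^2/2$, formula (11) gives, up to a constant factor,
$$e^\Xi=y^{-1/2}e^{-y^3/3\varepsilon}\exp\mathcal F\big|_{t_k=-\varepsilon(2k-1)!!\,y^{-2k-1}} .$$
By Kontsevich's theorem for $1\times1$ matrices [Ko], this is the asymptotic series of the Airy function. So $\varepsilon^2\partial_\lambda^2e^\Xi=2\lambda e^\Xi$. Its Laplace transform therefore satisfies $2\varepsilon\partial_se^{\mathcal F^o}=s^2e^{\mathcal F^o}$.

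Hence, for the point, $\mathcal F^o_g$ is independent of $s$ when $g\ge1$. By scaling it is a multiple of $s^{3-3g}$, so it vanishes for $g\ge2$. ∎

### Induction on the genus

Let $g\ge2$, and suppose all lower genera are regular. Assume for contradiction that
$$\mathcal F^o_g=y^{-k}C+O(y^{1-k}),\qquad k\ge1,\quad C=C(v,Q_1,\dots,Q_n)\neq0,$$
with $n\ge1$. We show that this forces a pole of exactly the order excluded by Lemma 7.

*$C$ does not depend on $Q^o$.* By (12),
$$\varepsilon\partial_{s_l}e^{\mathcal F^o}=\frac{(\varepsilon\partial_{s_0})^{l+1}}{(l+1)!}e^{\mathcal F^o}.$$
Put $Y_l=\partial_{s_l}-\frac{\Lambda^l}{l!}\partial_{s_0}$. This equation expresses $Y_l\mathcal F^o_g$ through lower genera, so $Y_l\mathcal F^o_g$ is regular. By (3), $Y_l$ fixes $\tilde v$, and
$$Y_l=\sum_{j=1}^l\frac{\Lambda^{l-j}}{(l-j)!}\,\frac{\partial}{\partial Q^o_j}.$$
Hence $C=C(v,\bar Q_1,\dots,\bar Q_n)$.

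*$C$ is nonzero at the base point.* By the Virasoro constraints and the induction hypothesis, $X_\xi\mathcal F^o_g$ is regular. By (17), $X_\xi\Lambda=-\xi(\Lambda)$ and $X_\xi u_i=-\xi(u_i)$. So $X_\xi y=-\frac12\xi'(u_i)y+O(y^3)$. The coefficient of $y^{-k}$ gives
$$X_\xi C+\tfrac k2\,\xi'(u_i)\,C=0. \tag{24}$$
By Lemma 6, $dC$ is $C$ times a regular one-form. If $C$ vanished at the point $v=t_*$, $\bar Q=-z\mathbf 1$, all its Taylor coefficients would vanish. So its value $C_*$ there is nonzero.

*The order is $3g-3$.* By Lemma 6, we can choose $\xi$ so that $X_\xi$ equals the dilaton field at this point, in the closed variables. That is, $\xi(K')\mathbf 1\equiv z\mathbf 1 \bmod z^{n+1}$ in $V[[z]]$. Then $\xi$ vanishes at all $u_j$, and (18) gives $\xi'(u_i)=\frac23$.

By (19), $\mathsf DC=(1-g)C$. So (24) becomes $(1-g+\frac k3)C_*=0$, and $k=3g-3$.

Since $C_*\ne0$, this contradicts Lemma 7. Thus $\mathcal F^o_g$ is regular. ∎

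## 10. Examples

At a simple critical point of $\lambda$, the Cardy condition says $(\pi_i,\pi_i)=1/\lambda_{ss}$. This is the Landau–Ginzburg residue formula for the metric, with primary differential $ds$.

**$r$-spin theory.** Take $\lambda=s^r+a_{r-2}s^{r-2}+\dots+a_0$ with the residue metric. Up to rescaling, this is the polynomial open WDVV solution attached to Witten's $r$-spin class [BB2]. Use the calibration with $\tilde S=1$ at the origin. By Theorem D, the wave potential is regular everywhere.

At the origin, the genus 1 part of the $\mathcal L^c_0$-constraint reads $\frac{r+1}r\,\partial_{t^1_1}\mathcal F^o_1=c$. The dilaton equation and the genus 1 TRR each give $\partial_{t^1_1}\mathcal F^o_1=\frac12$. Hence
$$1-h=\frac{r+1}{2r}.$$
The same computation applies to any potential regular at the origin. For $r\ge3$, none can satisfy the constraints with $c=3/4$ together with either of these two equations.

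We can also identify the Lax operators. Give $s$ weight 1 and $\varepsilon$ weight $r+1$, so that $\varepsilon\partial_x$ has weight 1. The symbols of $\mathsf L$ and $\mathsf A_{\alpha,k}$ are entire, and homogeneous of weights $r$ and $rk+\alpha$ in variables of positive weight. So they are polynomials. Since no differential polynomial has weight 1, $\mathsf L$ equals $(\varepsilon\partial_x)^r$ plus terms of order $\le r-2$.

Subtract from $\mathsf A_{\alpha,k}$ the multiple of $(\mathsf L^{k+\alpha/r})_+$ with the same term of order $rk+\alpha$. The commutator of the difference with $\mathsf L$ has order $\le r-2$. So the leading coefficient of the difference is constant. It has positive weight, so the difference is zero. By the string equation, $\mathcal F^o$ is constant along the $x$-axis.

Thus, up to normalization, $e^{\mathcal F^o}$ is the Gelfand–Dickey wave function conjectured in [BCT] to govern open $r$-spin theory in all genera. That conjecture is proved in genus 1 in [TZ]. By Theorem A, this wave function is characterized by its genus 0 part, finite type, and the Virasoro constraints with $c=(r+1)/2r$. For $r=2$ it is the partition function of [PST], by [Bu, BT].

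**The projective line.** For $F=\frac12t_1^2t_2+e^{t_2}$, [BB, §6.3] found the family
$$F^o=t_1s\pm2\alpha^{-1}e^{t_2/2}\sinh\alpha(s+\beta).$$
For $\alpha\neq0$, direct computation gives $h=1/(4\alpha^2)$ and $\lambda_{ss}=\alpha^2(\nabla\lambda,\nabla\lambda)$. So the wave potential is regular in all genera exactly when $\alpha^2=1$. In that case it satisfies the constraints with the original constant $3/4$.
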